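# Periodic orbits near bifurcations of arbitrary codimension: Classification, cluster sizes, and semiclassical strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local bifurcations of periodic orbits of area-preserving maps for every multiplicity $m$ and every finite codimension $k$. Each type is labelled by a finite diagram, from which $k$ and the number $N$ of real and ghost satellites follow by closed formulas. We show that $N\le 2k$, that equality is attained by real orbits if $m\ge 2k+2$, and that for fixed $m\geq2$ the largest cluster has $2k-2\sqrt{k/\lfloor m/2\rfloor}+O(k^{1/4})$ satellites. In analytic systems the collective contribution of any such bifurcation to the trace formula is at most of order $\hbar^{-k/(k+1)}|\ln\hbar|$, and this exponent is attained.

## I. Introduction

Trace formulas express quantum spectra through classical periodic orbits [1]. Near a bifurcation the participating orbits, including complex ones (ghosts), have to be summed collectively [2]. One therefore needs to know which bifurcations occur, how many orbits they involve, and how strongly they contribute.

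In codimension one the classification is due to Meyer and Bruno [3], and uniform approximations were given in [4]. Schomerus [5] extended both to codimension two. He found clusters of up to four satellites, and asked how complex the clusters become as the semiclassical limit is approached.

Beyond codimension two, particular series and low orders have been studied. Berry, Keating and Schomerus [6] (see also [7]) treated bifurcations of codimension $k$ with vanishing twist coefficients for $m\ge 2k+2$, and found contributions of order $\hbar^{-k/(k+1)}$. Gelfreich and Gelfreikh [8] derived formal normal forms at elliptic points with degenerate twist. Gelfreikh [9] added the codimension-three case in which the leading resonant term vanishes. Bridges and Furter [10] reduced period-$m$ bifurcations to $C_m$-invariant functions and classified these in low codimension. Recent work on such functions concerns germs without moduli [11].

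The present paper gives a classification that is complete for all $m$ and $k$, together with sharp bounds on the size and strength of the clusters. We combine a version of the reduction in [10] with the resolution of curves on the quotient $\mathbb C^2/C_m$. Counting conditions by means of infinitely near points is classical for plane curves [12], which correspond to $m=1$. The new results are the classification and its formulas for $m\ge2$, and the bounds that follow from them.

Section II states and derives the classification. Section III gives normal forms, with the full list up to codimension four. Section IV bounds the number of satellites, Section V bounds the semiclassical contributions, and Section VI names what remains open.

## II. Classification of bifurcations of arbitrary codimension

### A. Objective

We consider smooth families $F_\lambda$, $\lambda\in\mathbb R^K$, of area- and orientation-preserving maps of a surface, with no symmetry imposed. These arise as stroboscopic maps of driven systems with one degree of freedom, and as Poincaré maps of autonomous systems with two. Passing to an iterate, we may take the central orbit to be a fixed point.

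The codimension of a bifurcation is the number of conditions it imposes on the Taylor coefficients of the map. "Generic" refers to a residual set of families.

### B. The bifurcation condition and the phase function

Let $F_0$ fix the origin with multipliers $\zeta^{\pm1}$, where $\zeta=e^{2\pi i l/m}$ and $l,m$ are coprime. For $m\ge2$ the fixed point persists, and we keep it at the origin.

We use the complex coordinate $x=(p+iq)/\sqrt2$. For $m\ge3$ we choose it so that $DF_0(0)$ is multiplication by $\zeta$. Write $F=\zeta G$. The linearization of $G$ is unipotent at $\lambda=0$, so $G$ has a real centre generating function $W$ [13]:

$$G:\quad w-\tfrac i2W_{\bar w}(w)\ \longmapsto\ w+\tfrac i2W_{\bar w}(w).\tag{1}$$

Take $m$ centres of chords, $w=(w_0,\dots,w_{m-1})$, with indices modulo $m$. Put $g_j=W_{\bar w}(w_j)$ and $x_j=w_j-\frac i2g_j$, and define the unitary operator $(Tw)_j=\zeta w_{j-1}$. Then

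$$F(x_{j-1})-x_j=\big[(T-1)w+\tfrac i2(T+1)g\big]_j.\tag{2}$$

Each $m$th root of unity $e^{i\theta}$ is a simple eigenvalue of $T$. We mark the corresponding components by a superscript $\theta$. For $\theta=\pi$ the right-hand side of (2) has the component $-2w^\pi$. For all other $\theta$ it has the component $\frac i2(1+e^{i\theta})[g^\theta+2\tan(\theta/2)w^\theta]$. The fixed points of $F^m$ near the origin therefore correspond to the stationary points of

$$A(w)=\sum_jW(w_j)+\sum_{\theta\ne\pi}2\tan(\theta/2)\,|w^\theta|^2\qquad\text{on }w^\pi=0.\tag{3}$$

Write the component with $\theta=0$ as $(z,\zeta z,\dots,\zeta^{m-1}z)$. Components with $\theta\neq0,\pi$ exist only for $m\ge3$, and then the Hessian of $W$ at the origin vanishes for $\lambda=0$. The implicit function theorem thus makes $A$ stationary with respect to these components at a unique point $w(z)$. We define the *phase function*

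$$\Phi_\lambda(z)=A(w(z)),\qquad \Phi_0(0)=0.$$

It has three properties.

**(i) Symmetry.** The cyclic shift of the $w_j$ preserves $A$ and acts on $z$ as multiplication by $\zeta$. Hence $w_j(z)=w_0(\zeta^jz)$, and $\Phi$ is exactly $C_m$-invariant. Equation (2) reduces to

$$F(x_{j-1})-x_j=\frac im\,\zeta^j\,\frac{\partial\Phi}{\partial\bar z}.\tag{4}$$

Periodic orbits thus correspond to $C_m$-orbits of stationary points of $\Phi$.

**(ii) The invariant Taylor coefficients are free.** By stationarity, a variation of $W$ produces
$$\delta\Phi(z)=\sum_j\delta W(w_0(\zeta^jz)).$$
The map $z\mapsto w_0(z)$ is a local diffeomorphism, so any invariant $\delta\Phi$ is obtained from $\delta W=\frac1m\delta\Phi\circ w_0^{-1}$. The map from $s$-jets of $W$ to invariant $s$-jets of $\Phi$ is therefore a submersion, and codimensions can be computed for $\Phi$. Moreover, an invariant $W$ gives $\Phi=mW$, so every invariant germ with degenerate Hessian occurs.

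**(iii) Independence of coordinates.** The permitted canonical coordinate changes form a connected group: their linear parts are rotations for $m\ge3$ and arbitrary for $m=1,2$. Consider a path in this group, generated by Hamiltonians $H_t$ with $dH_t(0)=0$. The Hamilton–Jacobi equation gives
$$\partial_tW(w_j)=H_t(F(x_j))-H_t(x_j).$$
Summing over $j$ and using (4), we find $\partial_t\Phi=-\xi_t\cdot\nabla\Phi$ with a vector field $\xi_t$ that vanishes at the origin. We average $\xi_t$ over $C_m$ and integrate it. This shows that $\Phi_0$ changes only by an equivariant change of variables.

Let $\mu$ be the Milnor number of $\Phi_0$. In an analytic family it counts, with multiplicity, the complex stationary points that merge at the origin. In a smooth family it bounds the number of real ones [14]. Since $C_m$ acts freely away from the origin, the cluster consists of one central orbit and

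$$N=(\mu-1)/m\tag{5}$$

satellites, real or ghost. For $m=1$ it consists of $N+1$ orbits of the same period.

### C. Classification of types

Let $m\ge2$, $h=\lfloor m/2\rfloor$ and $\mu<\infty$. Regard $z$ and $\bar z$ as independent complex variables. The Taylor series of $\Phi_0$ is a series in $u=z^m$, $v=\bar z^m$ and $I=z\bar z$, so it lives on the surface
$$X=\mathbb C^2/C_m=\{uv=I^m\}.$$

We recall the standard description of the minimal resolution $\tilde X$ of this surface.

- The origin is replaced by a chain of projective lines $E_1,\dots,E_{m-1}$ of self-intersection $-2$, and $u/I^j$ is a coordinate on $E_j$.
- An invariant monomial $z^a\bar z^b$ vanishes along $E_j$ to order $[ja+(m-j)b]/m$.
- The form $dz\wedge d\bar z$ extends to $\tilde X$ without zeros.
- Complex conjugation exchanges $E_j$ and $E_{m-j}$.

Let $Z_j$ be the order of $\Phi_0$ along $E_j$, which is the smallest order among its monomials. Put $Z_0=Z_m=0$. Reality gives $Z_j=Z_{m-j}$.

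Let $\Gamma$ be the strict transform of the curve $\Phi_0=0$. The divisor of a function has intersection number zero with every compact curve, so

$$a_j:=\Gamma\cdot E_j=2Z_j-Z_{j-1}-Z_{j+1}\ge0.$$

These inequalities say precisely that the integers $n_j=Z_j-Z_{j-1}$ obey

$$n_1\ge n_2\ge\dots\ge n_h\ge0,\qquad n_1\ge1.\tag{6}$$

Summation by parts gives

$$\sum_{j=1}^{m-1}a_j=2n_1,\qquad \sum_{j=1}^{m-1}a_jZ_j=2\sum_{j=1}^hn_j^2.\tag{7}$$

Next we blow up every point at which $\Gamma$ and the exceptional curves fail to cross normally, and repeat until no such point remains. We call these points *centres*. A centre is *free* if it lies on one exceptional curve, and a *corner* if it lies on two. Its multiplicity $\nu\ge1$ is that of $\Gamma$ at the point. To each exceptional curve $E$ we assign a capacity $a_E$. It equals $a_j$ for $E_j$, and it equals $\nu$ for the curve created by a centre of multiplicity $\nu$.

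The *diagram* of the bifurcation records the sequence (6), the centres with their multiplicities and the curves on which they lie, and the action of complex conjugation. Two bifurcations have the same *type* if their diagrams agree. This is the usual notion of equisingularity, applied on $X$. By (iii) it depends only on the map. A finite list up to smooth equivalence cannot exist, since the period quadrupling of codimension one already has a continuous invariant.

A diagram is *admissible* if it satisfies (6) and the following rules.

- **(A1)** It is symmetric under conjugation.
- **(A2)** For each exceptional curve $E$, the multiplicities of the centres on $E$, at all stages, add up to at most $a_E$.
- **(A3)** If a free centre has $\nu=1$, then the corner created by blowing it up is also a centre.

**Theorem 1.** *For $m\ge2$ the types correspond one-to-one to the admissible diagrams. The codimension and the number of satellites are given by*

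$$k+1=\sum_{j=1}^hn_j^2+\sum_{\rm corner}\frac{\nu(\nu+1)}2+\sum_{\rm free}\Big[\frac{\nu(\nu+1)}2-1\Big],\tag{8}$$

$$N=2\sum_{j=1}^hn_j^2-2n_1+\sum_{\rm corner}\nu^2+\sum_{\rm free}\nu(\nu-1).\tag{9}$$

*For each $m$ and $K$ there are finitely many types with $k\le K$. In a generic $K$-parameter family every bifurcation is of one of these types, and each of them occurs in an open set of families.*

The diagram $n=(1,0,\dots,0)$ without centres has $k=N=0$ and describes an orbit that does not bifurcate.

For $m=1$ one blows up the origin first. The chain is then a single curve, whose capacity is the order $d\ge2$ of $\Phi_0$. The theorem holds with

$$k=\frac{d(d+1)}2-3+\cdots,\qquad N=d(d-2)+\cdots,\tag{10}$$

where the dots stand for the sums over the remaining centres in (8) and (9), respectively. These are the classical formulas for plane curves [12].

### D. Derivation of the classification

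#### 1. Admissible diagrams

Blowing up a centre on $E$ lowers $\Gamma\cdot E$ by $\nu$, and $\Gamma$ meets the new curve with intersection number $\nu$. This gives (A2). A smooth branch through a free point needs a blow-up only if it is tangent to the exceptional curve, and it then passes through the new corner. This gives (A3). Reality gives (A1).

Conversely, take an admissible diagram and choose positions for its centres, symmetric under conjugation. This is possible because each self-conjugate exceptional curve has a circle of real points. Let $Y$ be the resulting surface. Denote total transforms by a star, and let $E_c$ be the curve created by the centre $c$. Put

$$Z=\sum_jZ_jE_j^*+\sum_c\nu_cE_c^*.$$

The canonical divisor of $Y$ is $\mathcal K=\sum_cE_c^*$. The $E_c^*$ have square $-1$ and are orthogonal to each other and to the $E_j^*$. With (7) we get

$$Z^2=-2\sum_jn_j^2-\sum_c\nu_c^2,\qquad Z\cdot\mathcal K=-\sum_c\nu_c.\tag{11}$$

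For each exceptional curve, $-Z\cdot E=a_E-\sum_{c\text{ on }E}\nu_c$, and this is nonnegative by (A2).

The singularity of $X$ is rational, so Lipman's theorem applies [15, Theorem 12.1]. It states that if $Z\cdot E\le0$ for all exceptional curves, then $\mathcal O_Y(-Z)$ is generated by its global sections and has vanishing first cohomology.

Let $\mathcal I$ be the ideal of invariant germs that vanish to at least the orders prescribed by $Z$. By global generation, a general element of $\mathcal I$ has exactly these orders. By Bertini's theorem on each $E$, its curve $\Gamma$ meets the exceptional curves transversally and away from the corners. The multiplicities at the centres are then the prescribed ones, and by (A3) no blow-up is superfluous.

These conditions define a nonempty Zariski-open subset of $\mathcal I$. Since $\mathcal I$ is invariant under conjugation, this subset contains real germs. Every admissible diagram therefore occurs.

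#### 2. The codimension

Rationality and the vanishing of cohomology identify the colength of $\mathcal I$ with the Euler characteristic of $\mathcal O_Z$. By Riemann–Roch and (11), it equals

$$\ell=-\tfrac12Z\cdot(Z+\mathcal K)=\sum_jn_j^2+\sum_c\frac{\nu_c(\nu_c+1)}2.\tag{12}$$

This is also the real codimension of the real germs in $\mathcal I$. One of these conditions is the normalization $\Phi_0(0)=0$, which costs no parameter.

The positions of the centres can vary. A corner has no freedom, a real free centre has one real degree of freedom, and a conjugate pair of free centres has two. The positions thus form a manifold whose dimension is the number $f$ of free centres.

A germ determines its centres up to finitely many labellings. Also, terms that vanish on every exceptional curve to higher order than $Z$ do not affect the diagram, so the type is decided by a finite jet. In a sufficiently high jet space the type is therefore a semialgebraic set of codimension $\ell-1-f$. By (ii), this proves (8).

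#### 3. The number of satellites

We use A'Campo's formula [16]. It states that the Milnor fibre of $\Phi_0$ on $X$ has Euler characteristic $\sum_EZ_E\,\chi(E^\circ)$. Here $Z_E$ is the order of $\Phi_0$ along $E$, and $E^\circ$ is $E$ without its intersections with $\Gamma$ and the other exceptional curves.

The Milnor fibre in $\mathbb C^2$ is an unramified $m$-fold cover of the one on $X$, and has Euler characteristic $1-\mu$. Hence
$$N=-\sum_EZ_E\,\chi(E^\circ).$$

Let $\Delta$ be the sum of all exceptional curves. By adjunction, $E$ meets $2+(\mathcal K+\Delta)\cdot E$ other exceptional curves. It meets $\Gamma$ in $-Z\cdot E$ points. Consequently

$$N=Z\cdot(\mathcal K+\Delta)-Z^2.\tag{13}$$

It remains to find $-Z\cdot\Delta=\Gamma\cdot\Delta$. On $\tilde X$ the number $\Gamma\cdot\Delta$ equals $2n_1$ by (7). A free centre leaves it unchanged, and a corner lowers it by $\nu$. On $Y$, therefore,

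$$\Gamma\cdot\Delta=2n_1-\sum_{\rm corner}\nu.\tag{14}$$

Equations (11), (13) and (14) give (9).

For $m=1$ the same steps apply with the origin as an additional centre of multiplicity $d$. It has two degrees of freedom, and $\Gamma\cdot\Delta$ starts at $d$. This gives (10).

#### 4. Generic families

A bound on either $k$ or $N$ bounds the $n_j$, as well as the number and multiplicities of the corners and of the free centres with $\nu\ge2$. By (A3) it also bounds the number of the remaining centres. Only finitely many diagrams are then possible.

We must still exclude $\mu=\infty$, and do so by Tougeron's argument [17]. The condition $\mu>M$ defines an algebraic set of $(M+1)$-jets. Any invariant polynomial acquires a finite Milnor number when $t(z^{mL}+\bar z^{mL})$ is added, with $L$ large and $t$ general, because the added germ has a finite Milnor number and $\mu$ is upper semicontinuous. Hence no irreducible component of the set remains entirely inside it at all higher orders. Its codimension therefore tends to infinity with $M$.

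Choose $M$ so that this codimension exceeds $K$. The remaining jets fall into finitely many types, whose codimensions are given by (8) or (10). As in [3], Thom's transversality theorem shows that a generic family meets only those with $k\le K$. There are countably many periods and resonances, so this holds for all of them at once. Finally, a transversal intersection with a given type persists under perturbation of the family. This completes the proof of Theorem 1.

## III. Local bifurcation scenarios

### A. Types without centres

If there are no centres, (8) and (9) become

$$k+1=n_1^2+\dots+n_h^2,\qquad N=2(k+1)-2n_1.\tag{15}$$

These types are thus in one-to-one correspondence with the *representations of $k+1$ as a sum of at most $\lfloor m/2\rfloor$ positive squares*. A representative is

$$\Phi_0=\prod_{s=1}^{n_1}\big(I^{j_s}+c_s\operatorname{Re}z^m\big),\qquad j_s=\#\{j:n_j\ge s\},\tag{16}$$

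with distinct $c_s\in(0,1)$. Indeed, the $s$th factor has order $\min(j,j_s,m-j)$ along $E_j$. Its curve crosses $E_{j_s}$ and $E_{m-j_s}$ transversally, at points that depend injectively on $c_s$.

The ideal $\mathcal I$ is here spanned by monomials. Exactly $k$ nonconstant invariant monomials lie outside it, namely those of order less than $Z_j$ on some $E_j$. In any transversal $k$-parameter family, their coefficients can serve as the parameters.

### B. The complete list up to codimension four

The table contains every type with $k\le4$. Rows 3–5 contain every type with $n_1=1$, in any codimension. We give one representative of each type. A type may split into real variants that differ by signs or inequalities, such as the two period quadruplings. An unfolding term $z^m$ has a complex coefficient and counts twice.

| row | $m$ | $\Phi_0$ | $k$ | $N$ | unfolding terms |
|---|---|---|---|---|---|
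| 1 | $1$ | $p^2+q^{k+2}$ | $\ge1$ | $k$ | $q,\dots,q^k$ |
| 2 | $1$ | $q^2p+p^k$ | $3,4$ | $k$ | $q,p,\dots,p^{k-1}$ |
| 3 | $\ge2k+2$ | $I^{k+1}+\frac12\operatorname{Re}z^m$ | $\ge1$ | $2k$ | $I,\dots,I^k$ |
| 4 | $2k+1$ | $\operatorname{Re}z^m$ | $\ge1$ | $2k-1$ | $I,\dots,I^k$ |
| 5 | even, $\le2k$ | $I^{m/2}+\operatorname{Re}z^m+I^{k+1}$ | $\ge1$ | $k-1+\frac m2$ | $I,\dots,I^k$ |
| 6 | $\ge2$ | $I^2+\frac12\operatorname{Re}z^{2m}$ | $3$ | $4$ | $I,z^m$ |
| 7 | $\ge4$ | $I^3+\frac12I\operatorname{Re}z^m$ | $4$ | $6$ | $I,I^2,z^m$ |
| 8 | $3$ | $I\operatorname{Re}z^3$ | $4$ | $5$ | $I,I^2,z^3$ |
| 9 | $2$ | $q^4+q^2p^2+p^6$ | $4$ | $5$ | $I,z^2,p^4$ |

We now verify that the list is complete.

**The case $n_1=1$.** Let $j$ be the number of nonzero entries of (6). Only $E_j$ and $E_{m-j}$ have nonzero capacity. Without centres we obtain row 3, with $j=k+1$.

By (A2) and (A3), a curve of capacity one carries no free centre. For $j<m/2$ the only possible centre is therefore the corner $E_j\cap E_{m-j}$, which exists when $m=2j+1$. This is row 4.

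For $j=m/2$ the capacity is two. The centres then form a string of free double points, possibly empty and possibly followed by a simple free centre and its corner. If they add $\tau\ge1$ to $k$, they also add $\tau$ to $N$. This is row 5. Near $t=u/I^h=-1$ its representative reads $I^h[(t+1)^2/(2t)+I^\tau]$, which has exactly these centres.

**The case $n_1\ge2$.** Here $k\le4$ forces $n_1=2$. Without centres, the sequences $(2,0,\dots)$ and $(2,1,0,\dots)$ give rows 6 and 7.

Otherwise the sequence is $(2,0,\dots)$ and the centres contribute exactly one to (8). There is then a single corner, which is simple and self-conjugate. Only $E_1$ and $E_{m-1}$ have nonzero capacity. The corner is therefore either $E_1\cap E_2$ with $m=3$ (row 8), or is created by a real free centre on $E_1$ with $m=2$ (row 9).

**The case $m=1$.** The same reasoning with $d=2$ and $d=3$ gives rows 1 and 2, the familiar series $A_{k+1}$ and $D_{k+1}$.

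The unfolding terms are read off from the conditions that define each type. In rows 3, 4 and 6–8 the listed coefficients vanish. In row 5 the terms below $I^h$ vanish, and the stationary value of $\Phi_0$ with respect to the angle, near the double zero of the leading term, begins with $I^{k+1}$. In row 9 the quadratic part vanishes and the quartic part has a double root.

For $k=1$ we recover [3]. For $k=2$ we recover the bifurcations and satellite numbers of [5], except that no type exists for $m=3$. The period-tripling form in [5] requires the complex coefficient of $z^3$ to vanish, which costs two parameters in the absence of symmetry, as observed in [8]. That bifurcation belongs to row 6 and has four satellites. For $m\ge3$, row 6 is the case treated in [9].

## IV. The size of orbit clusters

### A. Bounds

**Theorem 2.** *Consider bifurcations of codimension $k\ge1$.*

*(a) For every $m$ one has $N\le2k$. Equality holds only for row 3, which exists precisely when $m\ge2k+2$.*

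*(b) For $m\ge2$,*

$$N\le2k+2-2\sqrt{(k+1)/h}.\tag{17}$$

*Equality holds exactly when there are no centres and $n_1=\dots=n_h$.*

*(c) For fixed $m\ge2$, the largest $N$ among the types that occur in generic $K$-parameter families is $2K-2\sqrt{K/h}+O(K^{1/4})$.*

*(d) Bound (a) for $m\ge2k+2$, and bound (b) for even $m$ and $k+1=hn^2$, are attained by real orbits. That is, in an open set of $k$-parameter families, all $N$ satellites are real at parameter values arbitrarily close to the bifurcation.*

### B. Derivation of the bounds

Subtracting (9) from twice (8) gives the identity

$$2k+2-N=2n_1+e,\qquad e=\sum_{\rm corner}\nu+2\sum_{\rm free}(\nu-1).\tag{18}$$

By (A3), $e$ vanishes only if there are no centres. This proves (a) for $m\ge2$.

For $m=1$, (10) gives $2k+2-N=3d-4+e$. A bifurcation requires $d\ge3$ or $e\ge1$, so that $N\le2k-1$.

For (b), recall that $\Gamma\cdot\Delta$ never exceeds $2n_1$. Hence $\nu\le2n_1$ at a free centre and $\nu\le n_1$ at a corner. Their contributions to (8) satisfy, respectively,

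$$\frac{(\nu-1)(\nu+2)}2\le2(\nu-1)\,n_1,\qquad \frac{\nu(\nu+1)}2\le\nu\,n_1.$$

It follows that

$$k+1\le hn_1^2+en_1\le h\Big(n_1+\frac e2\Big)^2.$$

Together with (18) this is (17). Equality requires $e=0$ and equal $n_j$, and these conditions suffice.

The right-hand side of (17) increases with $k$, which gives the upper bound in (c). For the lower bound, choose $n$ with $h(n-1)^2<K+1\le hn^2$. Take each $n_j$ equal to $n$ or $n-1$, in such a way that
$$t=K+1-\sum_jn_j^2\quad\text{satisfies}\quad 0\le t<2n-1.$$
Let $\nu$ be the largest integer with $\nu(\nu+1)-2\le t$, so that $\nu=O(\sqrt n)$. If $\nu\ge2$, add a conjugate pair of free centres of multiplicity $\nu$ on $E_h$ and $E_{m-h}$. For large $n$ this respects (A2).

The resulting type has $K-2\nu-2<k\le K$ and $e=4(\nu-1)$. By (18), $N\ge2K-2n-O(\sqrt n)$, which proves (c).

### C. Real satellites

To prove (d), write $z=\sqrt I e^{i\phi}$ and take
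$$\Phi_0=I^\sigma+c\operatorname{Re}z^{nm}$$
with small $c\ne0$. In the first case $(\sigma,n)=(k+1,1)$, and in the second $\sigma=hn$. In both cases $N=2n(\sigma-1)$.

Choose a polynomial $P(J)=J^\sigma+\sum_{j=1}^{\sigma-1}p_jJ^j$ whose derivative has $\sigma-1$ distinct positive zeros. In a transversal family, Section III A allows us to give $I^j$ the coefficient $s^{\sigma-j}p_j$ and to set all other unfolding coefficients to zero. Now put $I=sJ$ and let $s\to0^+$.

If $nm=2\sigma$, then $s^{-\sigma}\Phi$ converges with its derivatives to $P(J)+cJ^\sigma\cos nm\phi$. For small $c$ this function has $\sigma-1$ nondegenerate stationary points on each of the $2nm$ rays $\sin nm\phi=0$.

If $nm>2\sigma$, then $n=1$. On compact sets with $J>0$ we have the $C^1$ limits

$$s^{1-\sigma}\partial_I\Phi\to P'(J),\qquad s^{-m/2}\partial_\phi\Phi\to-mcJ^{m/2}\sin m\phi.$$

These have $2m(\sigma-1)$ nondegenerate common zeros.

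In both cases the solutions persist for small $s>0$ and form $2n(\sigma-1)=N$ real orbits. The argument is unaffected by small changes of the family, since transversality and nondegeneracy are open conditions.

## V. Periodic orbits in semiclassical approximations

### A. The collective contribution

Near the central orbit we write the quantum map as $\hat U=\hat R\hat G$. Here $\hat R$ quantizes the rotation by $\zeta$, and $\hat G$ has the Weyl symbol $b\,e^{-iW/\hbar}$. The amplitude $b$ includes a cutoff to a small neighbourhood of the orbit, and is bounded with all its derivatives uniformly in $\hbar$ and $\lambda$. The collective contribution of the cluster is $C=\operatorname{tr}\hat U^m$.

On the $m$-fold tensor product, $C=\operatorname{tr}(\hat T\,\hat G^{\otimes m})$, where $\hat T$ quantizes the linear map $T$. In each eigendirection $\hat T$ is a rotation. Up to a constant, its Weyl symbol is $\exp[-2i\tan(\theta/2)|w^\theta|^2/\hbar]$ for $\theta\ne\pi$, and $\pi\hbar\,\delta(w^\pi)$ for $\theta=\pi$ [13].

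The trace of a product is the phase-space integral of the product of the Weyl symbols. Thus $C$ is an oscillatory integral with the phase (3). Stationary phase in the nondegenerate directions leaves

$$C=\frac1{2\pi\hbar}\int dq\,dp\ \Psi\,e^{-i\Phi_\lambda/\hbar}+O(\hbar^\infty).\tag{19}$$

The amplitude $\Psi$ is again uniformly smooth with small support, and its leading term at the origin is a nonzero multiple of $b(0)^m$. The function classified in Section II is therefore the phase of the diffraction integral.

### B. Bound on the semiclassical strength

For $m\ge2$ put

$$\kappa=n_1+\dots+n_h+\nu_{\max},$$

where $\nu_{\max}$ is the largest multiplicity of a centre, or zero if there is none. For $m=1$ put $\kappa=d$.

**Theorem 3.** *Let $F_\lambda$ be analytic, with a bifurcation of codimension $k\ge1$ at $\lambda=0$. Then $\kappa\le k+1$. For a sufficiently small cutoff, uniformly for $\lambda$ near zero and $\hbar\to0$,*

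$$|C|\le{\rm const}\ \hbar^{-1+1/\kappa}|\ln\hbar|\le{\rm const}\ \hbar^{-k/(k+1)}|\ln\hbar|.\tag{20}$$

*The exponent $k/(k+1)$ is attained by row 3 with $m>2k+2$.*

### C. Derivation

We have $\sum n_j\le\sum n_j^2$. The centres contribute at least $\nu_{\max}$ to (8). This is immediate for $\nu_{\max}\ge2$, and follows from (A3) for $\nu_{\max}=1$. Hence $\kappa\le k+1$. For $m=1$ the same inequality follows from (10).

Next we show that $|\Phi_0|^{-2\gamma}$ is integrable near the origin of $\mathbb C^2$ for $\gamma<1/\kappa$. Since $dz\wedge d\bar z$ extends to $\tilde X$ without zeros, it suffices to check this locally on $\tilde X$.

There $\Phi_0$ is the product of two factors. The first is a monomial with exponents at most $Z_h=\sum n_j$, and has threshold at least $1/Z_h$. The second is a local equation of $\Gamma$. If it has multiplicity $\nu$, its threshold is at least $1/\nu$, by Weierstrass preparation. At a centre, Hölder's inequality then gives integrability for $\gamma<1/(Z_h+\nu)$. At all other points the crossings are normal, and $\gamma<1/Z_h$ suffices. For $m=1$, Weierstrass preparation applies directly.

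The real integrability threshold of $|\Phi_0|^{-\gamma}$ is at least the complex one. Both are minima of the same ratios over the divisors of a real resolution, and the real threshold involves only those divisors that have real points.

We now use two standard results on analytic phases in two variables.

1. The oscillatory integral of $\Phi_0$ has an expansion in terms $\hbar^\alpha(\ln\hbar)^j$, with $j\le1$ and $\alpha$ at least the real integrability threshold [14, Vol. II].
2. By Karpushkin's theorem [18], the estimate given by the leading exponent and its logarithmic power holds uniformly for all analytic perturbations of $\Phi_0$ that are small on a fixed complex neighbourhood. The constant depends on finitely many derivatives of the amplitude.

Applied to (19), these give (20).

For row 3 with $m>2k+2$ we have $\Phi_0=aI^{k+1}+O(|z|^{2k+3})$ with $a\ne0$. Integrating along rays gives, at $\lambda=0$ and for $b(0)\neq0$,

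$$C\sim\Psi(0)\,\Gamma\!\Big(\frac{k+2}{k+1}\Big)(ia)^{-1/(k+1)}\,\hbar^{-k/(k+1)},$$

where $\Gamma$ now denotes the gamma function. This is the order found in [6]. Theorem 3 shows that no other bifurcation of codimension $k$, at any multiplicity, has a larger exponent.

## VI. Conclusions

The classification of bifurcations by multiplicity extends from codimension two to every finite codimension. The types are the admissible diagrams, and equations (8) and (9) give their codimension and their number of satellites. On the question of cluster complexity raised in [5], we find that a single bifurcation involves at most two satellites per control parameter. The series studied in [6] is extremal both in this respect and in semiclassical strength.

Several questions remain. A type fixes the codimension and the size of the cluster, but not the complete real bifurcation diagram or its Stokes transitions, which can depend on further coefficients. For odd $m<2k+2$ we have shown (17) to be sharp only with ghosts included. Systems with reversing symmetries need a separate count. Finally, the constant in (20) depends on the bifurcation, so the estimate does not control the sum over orbits up to the Heisenberg time.
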